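\documentclass[a4paper,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\D}{\mathop{}\!\mathrm{d}}
\newcommand{\Bup}{\mathrm{B}}
\newcommand{\En}{\mathcal{E}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}

\title[Hypercontractivity on the unit ball]{Hypercontractivity on the unit ball for ultraspherical measures: Janson's problem for Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the dilation $f(z)\mapsto f(rz)$ is a contraction from the Bergman space $A^p_\alpha$ to $A^q_\alpha$ exactly when $r^2\le p/q$, for all $0<p\le q<\infty$, all standard weights and all dimensions. This answers a question of Janson. The proof rests on a sharp log-Sobolev inequality for ultraspherical measures on the ball.
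\end{abstract}

\maketitle

\section{Introduction}
We begin with F. Weissler's sharp dilation estimate for the Hardy spaces of the unit disc \cite{Wei80}. Writing $f_r(z)=f(rz)$, it states that for $0<p\le q<\infty$
\begin{equation}\label{weissler}
 \|f_r\|_{H^q}\le\|f\|_{H^p}\qquad\text{for } 0\le r\le\sqrt{p/q},
\end{equation}
and that no larger $r$ is admissible. S. Janson \cite{Jan83} found the same critical radius for entire functions and the Gaussian measure. The Bergman spaces $A^p_\alpha$, defined by
$$
 \|f\|_{A^p_\alpha}^p=\frac{\alpha-1}{\pi}\int_{|z|<1}|f(z)|^p(1-|z|^2)^{\alpha-2}\D A(z),\qquad \alpha>1,
$$
have these two settings as limits, for $\alpha\to1$ and (after rescaling) for $\alpha\to\infty$. The question whether
\begin{equation}\label{janson}
 \|f_r\|_{A^q_\alpha}\le\|f\|_{A^p_\alpha}\qquad\text{for } 0\le r\le\sqrt{p/q}
\end{equation}
holds for all $\alpha>1$ and $0<p\le q<\infty$ goes back to \cite{Jan83}; see also \cite{BBHOP19,Mel23}.

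F. Bayart, O. F. Brevig, A. Haimi, J. Ortega-Cerd\`a and K.-M. Perfekt \cite{BBHOP19} proved \eqref{janson} when $2\alpha$ is an integer. The weight is then a marginal of the surface measure on a sphere, so that W. Beckner's theorem on the Poisson semigroup \cite{Bec92} applies. P. Melentijevi\'c \cite{Mel23} proved \eqref{janson} for all $\alpha>1$ under the restriction $q\ge2$, using A. Kulikov's contractive embeddings \cite{Kul22}. Since $f$ may have zeros, one cannot reach smaller exponents by passing to a power of $f$. To our knowledge the case $0<p<q<2$ has remained open for every $\alpha$ such that $2\alpha$ is not an integer.

Here we prove \eqref{janson} for all $\alpha$, $p$ and $q$, and we do so on the unit ball of $\CC^n$ for every $n$. The result extends to vector valued and to harmonic functions.

Our approach is taken from P. Ivanisvili, A. Lindenberger, P. F. X. M\"uller and M.~Schmuckenschl\"ager \cite{ILMS20}, who studied linear polynomials on the circle and on spheres. They express the derivative along dilations by the divergence theorem and estimate it by subharmonicity. They also differentiate in the exponent, and compare the dilation term with the energy in the ultraspherical log-Sobolev inequality of C. Mueller and F. Weissler \cite{MW82}, through an integration by parts that raises the parameter of the measure by one. Nothing in this scheme requires the parameter to be an integer. (For earlier passages from log-Sobolev inequalities to hypercontractivity of holomorphic and log-subharmonic functions see \cite{Car91,Gro99,GKL10}.)

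In Section~\ref{main} we apply the scheme to the Bergman weights, viewed as the ultraspherical measures
$$
 \D\mu_a(x)=c_a(1-|x|^2)^{a-1}\D x,\qquad a>0,\qquad \mu_a(\Bup^d)=1,
$$
on the unit ball $\Bup^d$ of $\RR^d$. This reduces \eqref{janson} to the inequality
\begin{equation}\label{lsi-intro}
 \int g^2\ln g^2\D\mu_a-\int g^2\D\mu_a\,\ln\int g^2\D\mu_a\le\frac{2}{d+2a}\int|\nabla g|^2\D\mu_{a+1}.
\end{equation}
For $d=1$ this is the theorem of Mueller and Weissler.

In Section~\ref{ultra} we prove \eqref{lsi-intro} for all $d\ge2$ and $a>0$. We place it at the end of a family of Sobolev inequalities. The member at the other end is M\"obius invariant and can be proved by symmetrization. We then descend to all smaller exponents with no loss in the constant.

Together with Kulikov's theorem our result also gives the critical radius between $A^p_\alpha$ and $A^q_\beta$ on the disc whenever $\alpha\le\beta$. For $\beta<\alpha$ and $q<2$ the same formula can fail, and we leave that case open.

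\section{Main Theorem}\label{main}
Throughout, $w(x)=1-|x|^2$, and $\|\cdot\|_p$ is the (quasi-)norm of $L^p(\Bup^d,\mu_a)$. We put
$$
 \Ent(F)=\int F\ln F\D\mu_a-\int F\D\mu_a\,\ln\int F\D\mu_a
$$
and
$$
 \En(g)=\frac1{2a}\int w|\nabla g|^2\D\mu_a=\frac1{d+2a}\int|\nabla g|^2\D\mu_{a+1}.
$$
The two expressions agree because $\int w\D\mu_a=2a/(d+2a)$. For $\alpha>n$ the Bergman space $A^p_\alpha$ of the unit ball of $\CC^n$ consists of the holomorphic functions in $L^p(\Bup^{2n},\mu_{\alpha-n})$. For $n=1$ this is the space defined in the introduction.

\begin{theorem}\label{th-main}
Let $n\ge1$, $\alpha>n$, $0<p\le q<\infty$ and $r\in[0,1]$. Then
\begin{equation}\label{ineq-main}
 \|f_r\|_{A^q_\alpha}\le\|f\|_{A^p_\alpha}\qquad\text{for all } f\in A^p_\alpha
\end{equation}
if and only if $r^2\le p/q$.
\end{theorem}

The necessity of the condition is well known and short, so we dispose of it first. Take $f(z)=1+\varepsilon z_1$. Expanding $f^{p/2}$ in a power series and using $\int|z_1|^2\D\mu_{\alpha-n}=1/\alpha$, we get
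\begin{equation}\label{taylor}
 \|1+\varepsilon z_1\|_{A^p_\alpha}=1+\frac{p}{4\alpha}\varepsilon^2+O(\varepsilon^4).
\end{equation}
Thus \eqref{ineq-main} forces $qr^2\le p$.

Sufficiency uses holomorphy only through the subharmonicity of $\ln|f|$. Let $\mathcal S_0$ be the class of continuous functions $u\colon\Bup^d\to[0,\infty)$ for which $\ln u$ is subharmonic or identically $-\infty$. Let $\mathcal S_1$ be the class of continuous subharmonic functions $u\colon\Bup^d\to[0,\infty)$.

\begin{theorem}\label{th-sub}
Let $d\ge2$, $a>0$, $\kappa\in\{0,1\}$, $\kappa<p\le q<\infty$ and $r\in[0,1]$. Then
\begin{equation}\label{ineq-sub}
 \|u_r\|_q\le\|u\|_p\qquad\text{for all } u\in\mathcal S_\kappa
\end{equation}
if and only if $r^2\le\frac{p-\kappa}{q-\kappa}$.
\end{theorem}

With $d=2n$, $a=\alpha-n$, $\kappa=0$ and $u=|f|$ we obtain Theorem~\ref{th-main}. The choice $u=\|f\|_X$ gives \eqref{ineq-main} for holomorphic functions with values in any complex Banach space $X$. The case $\kappa=1$ covers harmonic functions.

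To prepare the proof of Theorem~\ref{th-sub} we bound the derivative along dilations from below by the energy.

\begin{lemma}\label{green}
Let $\tau>\kappa$, and let $u\in\mathcal S_\kappa$ be positive and smooth on the closed ball. Then $F=u^\tau$ satisfies
$$
 \int x\cdot\nabla F\D\mu_a\ge\frac{4(\tau-\kappa)}{\tau}\,\En(\sqrt F).
$$
\end{lemma}

\begin{proof}
We have $\dv(w^a\nabla F)=w^a\Delta F-2aw^{a-1}x\cdot\nabla F$. We integrate over a ball of radius less than one and let the radius tend to one. As $a>0$, the boundary term disappears, and
\begin{equation}\label{green-id}
 \int x\cdot\nabla F\D\mu_a=\frac1{2a}\int w\,\Delta F\D\mu_a.
\end{equation}
The hypothesis $u\in\mathcal S_\kappa$ means that $u\Delta u\ge(1-\kappa)|\nabla u|^2$. Hence
\begin{align*}
 \Delta F&=\tau u^{\tau-2}\bigl(u\Delta u+(\tau-1)|\nabla u|^2\bigr)\\
 &\ge\tau(\tau-\kappa)u^{\tau-2}|\nabla u|^2=\frac{4(\tau-\kappa)}\tau|\nabla\sqrt F|^2 .
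\end{align*}
Inserting this in \eqref{green-id} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-sub}]
For necessity take $u=e^{\varepsilon x_1}$ if $\kappa=0$ and $u=1+\varepsilon x_1$ if $\kappa=1$. In both cases
$$
 \|u\|_p=1+\frac{p-\kappa}{2(d+2a)}\varepsilon^2+o(\varepsilon^2),
$$
so \eqref{ineq-sub} implies $(q-\kappa)r^2\le p-\kappa$.

For sufficiency we use \eqref{lsi-intro}, that is, $\Ent(g^2)\le2\En(g)$. This is Corollary~\ref{cor-lsi} below, whose proof is independent of the present section. If $u\in\mathcal S_\kappa$ and $\tau>\kappa$, then $u^\tau$ is subharmonic. Its spherical means increase with the radius, so $\|u_r\|_\tau$ is nondecreasing in $r\in[0,1]$. We may therefore assume $r^2=(p-\kappa)/(q-\kappa)$.

Suppose first that $u$ is positive and smooth on the closed ball. For $\tau\in[p,q]$ put
$$
 r(\tau)=\sqrt{\frac{p-\kappa}{\tau-\kappa}},\qquad F(x)=u(r(\tau)x)^\tau .
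$$
Since $r'(\tau)/r(\tau)=-1/(2(\tau-\kappa))$, differentiation gives
$$
 \tau^2\Bigl(\int F\D\mu_a\Bigr)\frac{\D}{\D\tau}\ln\|u_{r(\tau)}\|_\tau
 =\Ent(F)-\frac{\tau}{2(\tau-\kappa)}\int x\cdot\nabla F\D\mu_a .
$$
By Lemma~\ref{green}, applied to $u_{r(\tau)}$, the right hand side is at most $\Ent(F)-2\En(\sqrt F)\le0$. Comparing $\tau=q$ with $\tau=p$ yields \eqref{ineq-sub}.

Now let $u\in\mathcal S_\kappa$ be arbitrary. Fix $\varrho\in(0,1)$ and let $\eta_\varepsilon$ be a nonnegative mollifier. Both classes are closed under addition and under multiplication by positive constants. For $\mathcal S_0$ this holds because $\ln(e^s+e^t)$ is convex and increasing in $(s,t)$. Passing to the limit in Riemann sums, we see that $u_\varrho*\eta_\varepsilon+\varepsilon$ belongs to $\mathcal S_\kappa$ for small $\varepsilon>0$. This function is positive and smooth on the closed ball, and it converges there uniformly to $u_\varrho$ as $\varepsilon\to0$. Hence
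$$
 \|u_{\varrho r}\|_q\le\|u_\varrho\|_p\le\|u\|_p .
$$
Let $\varrho\to1$ and apply Fatou's lemma.
\end{proof}

We record two consequences.

\begin{corollary}
Let $n=1$, $1<\alpha\le\beta$, $p,q\in(0,\infty)$ and $r\in[0,1]$. Then $\|f_r\|_{A^q_\beta}\le\|f\|_{A^p_\alpha}$ for all $f\in A^p_\alpha$ if and only if $r^2\le\frac{\beta p}{\alpha q}$.
\end{corollary}

Necessity follows from \eqref{taylor}. For sufficiency put $p_1=p\beta/\alpha$. Kulikov's theorem \cite{Kul22} states that $\|f\|_{A^{p_1}_\beta}\le\|f\|_{A^p_\alpha}$. It remains to see that $\|f_r\|_{A^q_\beta}\le\|f\|_{A^{p_1}_\beta}$. For $q\ge p_1$ this is Theorem~\ref{th-main}. For $q<p_1$ it follows from H\"older's inequality and the monotonicity in $r$.

The hypothesis $\alpha\le\beta$ cannot be dropped. For $p=q=1$, $\alpha=3$ and $\beta=2$, the function $f(z)=z$ requires $r\le4/5<\sqrt{2/3}$.

\begin{corollary}
Let $0<p\le q<\infty$, and let $\mu$ be a finite product of measures $\mu_a$ on complex balls, with arbitrary parameters and dimensions. Then $\|f_r\|_{L^q(\mu)}\le\|f\|_{L^p(\mu)}$ for holomorphic $f$ and $0\le r\le\sqrt{p/q}$. In particular, every homogeneous polynomial $P$ of degree $m$ satisfies $\|P\|_{L^q(\mu)}\le(q/p)^{m/2}\|P\|_{L^p(\mu)}$.
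\end{corollary}

This is the usual tensorization. For two factors, Theorem~\ref{th-main} and Minkowski's integral inequality with exponent $q/p$ give
$$
 \|f(rz,r\zeta)\|_{L^q_\zeta(L^q_z)}\le\|f(z,r\zeta)\|_{L^q_\zeta(L^p_z)}
 \le\|f(z,r\zeta)\|_{L^p_z(L^q_\zeta)}\le\|f(z,\zeta)\|_{L^p_z(L^p_\zeta)},
$$
and the general case follows by induction.

\section{Sobolev inequalities for ultraspherical measures on the unit ball}\label{ultra}

It remains to prove \eqref{lsi-intro}. We fix $d\ge2$ and $a>0$, and set
$$
 s=\frac{d+a-2}2>0,\qquad q_*=2+\frac1s=\frac{2(d+a-1)}{d+a-2}.
$$
All functions in this section are real valued.

\begin{theorem}\label{th-sob}
For $2<q\le q_*$ and every Lipschitz function $g$ on $\Bup^d$,
\begin{equation}\label{sob}
 \|g\|_q^2\le\|g\|_2^2+(q-2)\En(g).
\end{equation}
\end{theorem}

The inequality needed in Section~\ref{main} is the limiting case.

\begin{corollary}\label{cor-lsi}
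Every Lipschitz function $g$ on $\Bup^d$ satisfies $\Ent(g^2)\le2\En(g)$.
\end{corollary}

To see this, divide \eqref{sob} by $q-2$ and note that the derivative of $q\mapsto\|g\|_q^2$ at $q=2$ equals $\frac12\Ent(g^2)$. The functions $g=1+\varepsilon x_1$ with $\varepsilon\to0$ show that the constants in both statements are optimal.

The endpoint $q=q_*$ of Theorem~\ref{th-sob} is a form of a weighted Sobolev inequality on the half-space studied by J. Dou, L. Sun, L. Wang and M. Zhu \cite{DSWZ22}. For $a>1$ it is a Poincar\'e--Sobolev inequality on hyperbolic space, see \cite{Bec01,MS08}, and such inequalities were applied to Bergman spaces in \cite{Ban09,BBHOP19}. We claim no priority for the endpoint, but we give a proof that covers all $d\ge2$ and $a>0$. The main issue is the passage to smaller $q$. H\"older's inequality only yields $\Ent(g^2)\le q_*\En(g)$, which does not give the critical radius.

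We shall quote two known results.

\smallskip
\noindent\emph{The Sobolev inequality under a curvature-dimension condition} (\cite[Theorem 6.8.3]{BGL14}; see also \cite{Pro15}). We only need the one-dimensional case. Let $\D\nu=e^{-W(\theta)}\D\theta$ be a probability measure on a bounded open interval, with $W$ smooth. Suppose that
\begin{equation}\label{cd}
 W''\ge\rho+\frac{(W')^2}{N-1}\qquad\text{for some }\rho>0,\ N>2 .
\end{equation}
Then, with $q=2N/(N-2)$, every Lipschitz function $H$ satisfies
\begin{equation}\label{cd-sob}
 \|H\|_{L^q(\nu)}^2\le\|H\|_{L^2(\nu)}^2+(q-2)\frac{N-1}{\rho N}\int(H')^2\D\nu .
\end{equation}
This extends to bounded, locally Lipschitz $H$: make $H$ constant near the two endpoints and pass to the limit.

\smallskip
\noindent\emph{The P\'olya--Szeg\H{o} inequality on hyperbolic space} (see \cite[Chapter 7]{Bae19}). Equip $\Bup^d$ with the hyperbolic metric $|\D x|/w$ and its volume $\D V=w^{-d}\D x$. For $\varphi\ge0$ let $\varphi^*$ be the radial nonincreasing function with the same distribution as $\varphi$ with respect to $V$. If $\varphi$ is Lipschitz with compact support, then so is $\varphi^*$, and
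\begin{equation}\label{ps}
 \int w^2|\nabla\varphi^*|^2\D V\le\int w^2|\nabla\varphi|^2\D V .
\end{equation}

\smallskip
We also need two elementary lemmas. Put $b=d/2\ge1$. For $c>0$ let $\beta_c$ be the probability measure on $(0,1)$ with density proportional to $t^{b-1}(1-t)^{c-1}$. It is the distribution of $|x|^2$ under $\mu_c$.

\begin{lemma}\label{transport}
Let $0<a<1$, $P(t)=\beta_a((0,t))$ and $\sigma=P^{1/b}$. Then $\sigma$ is an increasing diffeomorphism of $(0,1)$ which carries $\beta_a$ to $\beta_1$, and
$$
 t(1-t)\,\sigma'(t)^2\ge a\,\sigma(t)(1-\sigma(t))\qquad\text{for } t\in(0,1).
$$
\end{lemma}

\begin{proof}
The first assertion holds because $\beta_1$ has the distribution function $t^b$. For the second it suffices to prove
\begin{equation}\label{two}
 t\sigma'\ge\sigma\qquad\text{and}\qquad(1-t)\sigma'\ge a(1-\sigma).
\end{equation}
Since $(1-t)^{a-1}$ increases, we have $P(t)\le tP'(t)/b$. This is the first inequality in \eqref{two}.

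Next use the variable $y=1-(1-t)^a$. Then $t=T(y)=1-(1-y)^{1/a}$, where $T$ is increasing and concave with $T(0)=0$. Moreover $P$ is a constant multiple of $R(y)=\int_0^yT^{b-1}$. As $T'$ decreases,
$$
 RR''=(b-1)T^{b-2}T'\int_0^yT^{b-1}\le(b-1)T^{b-2}\int_0^yT'T^{b-1}=\frac{b-1}{b}(R')^2 .
$$
Thus $R^{1/b}$, and with it $\sigma$, is a concave function of $y$. Since $\sigma=1$ at $y=1$, we get $\D\sigma/\D y\ge(1-\sigma)/(1-y)$. Multiplying by $\D y/\D t=a(1-y)/(1-t)$ gives the second inequality in \eqref{two}.
\end{proof}

\begin{lemma}\label{key}
Let $q>2$, and let $X\ge0$ be a bounded function on a probability space, not almost everywhere constant, such that
$$
 \int X^q=1\qquad\text{and}\qquad\int X^{q-1}=\int X .
$$
Then
$$
 \frac{2(q-2)}q\int X^q\ln X>1-\int X^2 .
$$
\end{lemma}

\begin{proof}
Put $\delta=q-2$ and $A=\frac1q\bigl(\frac{2\delta}q+2+\frac{2\delta^2}{q-1}\bigr)$. For $t\ge0$ define
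$$
 \psi(t)=\frac{2\delta}q\,t^q\ln t+t^2-1+\frac{2\delta}{q-1}(t^{q-1}-t)-A(t^q-1).
$$
Then $\psi(1)=0$, and $\psi'(1)=0$ by the choice of $A$. For $t>0$ we compute
\begin{align*}
 \psi''(t)&=2\delta(\delta+1)t^\delta\ln t-2(1+\delta^2)t^\delta+2+2\delta^2t^{\delta-1}\\
 &=2t^\delta\Bigl[\bigl(t^{-\delta}-1-\ln t^{-\delta}\bigr)+\delta^2\bigl(t^{-1}-1-\ln t^{-1}\bigr)\Bigr].
\end{align*}
This is positive for $t\ne1$. Hence $\psi>0$ on $[0,\infty)\setminus\{1\}$, and $\int\psi(X)>0$. By the hypotheses, the last two terms in the definition of $\psi$ contribute nothing to this integral.
\end{proof}

We now prove Theorem~\ref{th-sob} in three stages.

\subsection{Case $q=q_*$ and $g$ radial}\label{radial}
Here we allow $g(x)=G(|x|^2)$, where $G$ is any bounded, locally Lipschitz function on $(0,1)$. Since $w|\nabla g|^2=4t(1-t)G'(t)^2$ with $t=|x|^2$, we have to prove that
\begin{equation}\label{jacobi}
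 \|G\|_{L^{q_*}(\beta_c)}^2\le\|G\|_{L^2(\beta_c)}^2+\frac{q_*-2}{2c}\int_0^14t(1-t)G'(t)^2\D\beta_c(t)
\end{equation}
holds with $c=a$.

We first prove \eqref{jacobi} for $c=\max\{a,1\}$, keeping the exponent $q_*$ fixed. Substitute $t=\sin^2\theta$ and $H(\theta)=G(\sin^2\theta)$, so that $(H')^2=4t(1-t)(G')^2$. The measure $\beta_c$ becomes $e^{-W}\D\theta$ on $(0,\pi/2)$, where
$$
 W=-k\ln\sin\theta-l\ln\cos\theta+\text{const},\qquad k=d-1,\quad l=2c-1 .
$$
Both $k$ and $l$ are at least one, and
\begin{align*}
 W''&=k+l+k\cot^2\theta+l\tan^2\theta,\\
 (W')^2&=k^2\cot^2\theta+l^2\tan^2\theta-2kl\le\max\{k,l\}\,(k\cot^2\theta+l\tan^2\theta).
\end{align*}
Let $N=2(d+a-1)$. Then $N>2$, $N-1\ge\max\{k,l\}$ and $2N/(N-2)=q_*$. Hence \eqref{cd} holds with $\rho=k+l=d+2c-2\ge2c$, and \eqref{cd-sob} gives \eqref{jacobi}. This settles the case $a\ge1$.

If $a<1$, write $G=\widetilde G\circ\sigma$ with $\sigma$ from Lemma~\ref{transport}. The norms of $G$ with respect to $\beta_a$ equal those of $\widetilde G$ with respect to $\beta_1$. The lemma also gives
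$$
 \int_0^1t(1-t)\widetilde G'(t)^2\D\beta_1(t)\le\frac1a\int_0^1t(1-t)G'(t)^2\D\beta_a(t).
$$
So \eqref{jacobi} for $\widetilde G$ and $c=1$ implies \eqref{jacobi} for $G$ and $c=a$.

\subsection{Case $q=q_*$ and $g$ arbitrary}\label{critical}
We shall symmetrize the function $v=gw^s$. For $a\le1$ it need not lie in $L^2(V)$, so we first express the right hand side of \eqref{sob} through the truncations of $v$.

Let $g\ge0$ be bounded and locally Lipschitz on $\Bup^d$, and put
$$
 J(g)=\int_{\Bup^d}\bigl(w^a|\nabla g|^2+2as\,w^{a-1}g^2\bigr)\D x\in[0,\infty].
$$
Since $q_*-2=1/s$ and $sq_*=d+a-1$, we have
\begin{equation}\label{sides}
 \|g\|_2^2+(q_*-2)\En(g)=\frac{c_a}{2as}J(g),\qquad \|g\|_{q_*}^{q_*}=c_a\int v^{q_*}\D V .
\end{equation}
We claim that
\begin{equation}\label{limit}
 J(g)=\lim_{\varepsilon\to0}\int_{\{v>\varepsilon\}}\Bigl(w^2|\nabla v|^2-2s(d-a)v^2+4s(d-1)\varepsilon^2\Bigr)\D V .
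\end{equation}
To prove this, introduce the vector field $Y=w^{1-d}x$. Using $2s=d+a-2$ we find, almost everywhere,
\begin{align*}
 w^{2-d}|\nabla v|^2&=w^a|\nabla g|^2-2s\,w^{a-1}x\cdot\nabla(g^2)+4s^2|x|^2w^{a-2}g^2,\\
 \dv(v^2Y)&=w^{a-1}x\cdot\nabla(g^2)+d\,w^{a-1}g^2-2(a-1)|x|^2w^{a-2}g^2 .
\end{align*}
Add $2s$ times the second line to the first. Since $4s^2-4s(a-1)=2s(d-a)$, $|x|^2=1-w$ and $w^{a-2}g^2=w^{-d}v^2$, the result is
\begin{equation}\label{pointwise}
 w^a|\nabla g|^2+2as\,w^{a-1}g^2=\bigl(w^2|\nabla v|^2-2s(d-a)v^2\bigr)w^{-d}+2s\dv(v^2Y).
\end{equation}
The field $(v^2-\varepsilon^2)_+Y$ is Lipschitz with compact support in $\Bup^d$, so its divergence has integral zero. As $\dv Y=2(d-1)w^{-d}-(d-2)w^{1-d}$, this gives
$$
 \int_{\{v>\varepsilon\}}\dv(v^2Y)\D x=2(d-1)\varepsilon^2\,V(\{v>\varepsilon\})-(d-2)\int_{\{v>\varepsilon\}}\varepsilon^2w^{1-d}\D x .
$$
On $\{v>\varepsilon\}$ we have $\varepsilon^2w^{1-d}\le g^2w^{a-1}$, and the latter function is integrable over $\Bup^d$. By dominated convergence the last integral tends to zero with $\varepsilon$. Now integrate \eqref{pointwise} over $\{v>\varepsilon\}$. The left hand side increases to $J(g)$ as $\varepsilon\to0$, because $\nabla g=0$ almost everywhere on $\{g=0\}$. This proves \eqref{limit}.

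Let $g$ be Lipschitz on $\Bup^d$. Replacing $g$ by $|g|+\delta$ and letting $\delta\to0$ at the end, we may assume $0<\delta\le g\le M$. The function $w^s$ is its own rearrangement, so $\delta w^s\le v^*\le Mw^s$. For every $\varepsilon>0$ the function $(v-\varepsilon)_+$ is Lipschitz with compact support, and its rearrangement is $(v^*-\varepsilon)_+$. It follows that
$$
 \widetilde g=v^*w^{-s}
$$
is radial, bounded and locally Lipschitz, and \eqref{ps} gives
$$
 \int_{\{v^*>\varepsilon\}}w^2|\nabla v^*|^2\D V\le\int_{\{v>\varepsilon\}}w^2|\nabla v|^2\D V .
$$
The other two terms in \eqref{limit} are finite and depend only on the distribution of $v$. Hence $J(\widetilde g)\le J(g)$. By \eqref{sides} and Subsection~\ref{radial},
$$
 \|g\|_{q_*}^2=\|\widetilde g\|_{q_*}^2\le\frac{c_a}{2as}J(\widetilde g)\le\frac{c_a}{2as}J(g)=\|g\|_2^2+(q_*-2)\En(g).
$$

\subsection{Case $2<q<q_*$}
Proving a sharp inequality by examining a hypothetical extremal function is a device used by O. Rothaus \cite{Rot80}. We maximize over the function and the exponent at the same time. Put
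$$
 \Phi_q(h)=\frac{\|h\|_q^2-\|h\|_2^2}{q-2}.
$$
Fix $q_0\in(2,q_*)$ and a Lipschitz function $g$, and suppose that $\Phi_{q_0}(g)>\En(g)$. Consider the class
$$
 \mathcal C=\{\varphi\circ g\colon\ \varphi\colon\RR\to\RR\text{ is $1$-Lipschitz}\}.
$$
It contains $g$, and it is closed under taking absolute values and under adding constants. Every $h\in\mathcal C$ satisfies $\En(h)\le\En(g)$, and its oscillation is at most that of $g$. By Subsection~\ref{critical},
\begin{equation}\label{top}
 \Phi_{q_*}(h)\le\En(g)\qquad\text{for } h\in\mathcal C .
\end{equation}

Write $m=\int h\D\mu_a$. Because the oscillation is bounded, Taylor's formula gives $\|h\|_q^2=m^2+(q-1)\Var(h)+O(1/m)$ as $m\to\infty$. Therefore
\begin{equation}\label{far}
 \Phi_q(h)=\Var(h)+O(1/m)\qquad\text{as } m\to\infty,
\end{equation}
uniformly in $h\in\mathcal C$ and $q\in[q_0,q_*]$. Applying \eqref{top} to $h+t$ and letting $t\to\infty$, we get
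\begin{equation}\label{poincare}
 \Var(h)\le\En(g)\qquad\text{for } h\in\mathcal C .
\end{equation}

We claim that $\Phi_q(h)$ attains its supremum over $[q_0,q_*]\times\mathcal C$. By assumption this supremum exceeds $\En(g)$. Let $(q_j,h_j)$ be a maximizing sequence. Since $\Phi_q(|h|)=\Phi_q(h)$, we may assume $h_j\ge0$. By \eqref{far} and \eqref{poincare} the means of the $h_j$ stay bounded, so the $h_j$ are uniformly bounded. Write $h_j=\varphi_j\circ g$. By the Arzel\`a--Ascoli theorem a subsequence of $(\varphi_j)$ converges locally uniformly to a $1$-Lipschitz function. Passing to a further subsequence along which $q_j$ converges, we obtain a maximizer $(q,h)$ with $h\ge0$.

Since $\Phi_q(h)>\En(g)\ge0$, the function $h$ is not constant, and \eqref{top} shows that $q<q_*$. Put $X=h/\|h\|_q$, so that $\int X^q\D\mu_a=1$. The functions $h+t$, $t\in\RR$, belong to $\mathcal C$, and hence
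$$
 0=\frac{\D}{\D t}\Phi_q(h+t)\Big|_{t=0}=\frac{2\|h\|_q}{q-2}\Bigl(\int X^{q-1}\D\mu_a-\int X\D\mu_a\Bigr).
$$
Thus $X$ satisfies the hypotheses of Lemma~\ref{key}, which yields
$$
 \frac{\partial}{\partial q}\Phi_q(h)=\frac{\|h\|_q^2}{(q-2)^2}\Bigl(\frac{2(q-2)}q\int X^q\ln X\D\mu_a-1+\int X^2\D\mu_a\Bigr)>0 .
$$
As $q<q_*$, a slightly larger exponent is admissible and gives a larger value. This contradicts maximality. Hence $\Phi_{q_0}(g)\le\En(g)$, which completes the proof of Theorem~\ref{th-sob}, and with it the proofs of Theorems~\ref{th-main} and~\ref{th-sub}. \qed

\end{document}
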